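\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\iddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\osf}{\omega_{\mathrm{SF}}}
\newcommand{\ost}{\tilde{\omega}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\title[The Hermitian continuity equation on fibrations]{The continuity equation, Hermitian metrics and semiample canonical bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the continuity equation, with an arbitrary Hermitian initial metric, on a compact complex manifold with semiample canonical bundle and intermediate Kodaira dimension. On the whole complement of the singular fibers the solution collapses smoothly, at a polynomial rate and with locally bounded Chern-Ricci curvature, to a twisted K\"ahler-Einstein metric. When there are no singular fibers we obtain the optimal rate. We bound the diameter when the canonical model is smooth, and identify the Gromov-Hausdorff limit in Kodaira dimension one.
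\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega_0)$ be a compact connected Hermitian manifold with $\dim_{\mathbb C}M=n$. We are concerned with the \emph{normalized continuity equation}
\begin{equation}\label{ce}
(1+s)\,\omega(s)=\omega_0-s\Ric(\omega(s)),\qquad s\ge0,
\end{equation}
where $\Ric(\omega)=-\iddbar\log\det g$ is the Chern-Ricci form. The equation is due to La Nave-Tian \cite{LT} for K\"ahler metrics. Sherman-Weinkove \cite{SW} extended it to Hermitian metrics and found its maximal existence interval. In particular, there is a unique solution for all $s$ when $K_M$ is nef. They also described the limit when $M$ is an elliptic bundle over a curve of genus at least two and $\omega_0$ is Gauduchon \cite[Theorem 1.2]{SW}. In that case $\omega(s)$ tends to the K\"ahler-Einstein metric of the curve, in $C^0$ at the rate $s^{-\alpha}$ for any $\alpha<1/8$ and in the Gromov-Hausdorff sense, with bounded Chern-Ricci curvature.

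Here we remove the restrictions on the dimension, the fibers and the initial metric, and we allow singular fibers. Assume that $K_M$ is semiample, of Kodaira dimension $m$ with $0<m<n$, and put $k=n-m$. For sufficiently divisible $\ell$, the sections of $\ell K_M$ define a map $\pi:M\to Y$ with connected fibers $F_y$ onto a normal projective variety. Let $\chi=\ell^{-1}\omega_{\mathrm{FS}}|_Y$, and fix a volume form $\Omega$ on $M$ with $\iddbar\log\Omega=\pi^*\chi$. Let $D\subset Y$ consist of the singular points of $Y$ and the critical values of $\pi$, and write $Y^\circ=Y\setminus D$ and $M^\circ=\pi^{-1}(Y^\circ)$. Neither $M$ nor the fibers are assumed to be K\"ahler. We usually omit $\pi^*$.

The function $J=\binom nm\chi^m\wedge\omega_0^k/\Omega$ is positive on $M^\circ$, and $\Ric(\omega_0|_{F_y})=-\iddbar\log J|_{F_y}$. By a theorem of Tosatti-Weinkove \cite{TW}, for each $y\in Y^\circ$ there are a unique function $\rho$ on $F_y$ and a unique number $b(y)$ with
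\begin{equation}\label{cell}
(\omega_0+\iddbar\rho)^k=e^{b}J^{-1}\omega_0^k,\quad \omega_0+\iddbar\rho>0\ \text{ on }F_y,\quad\int_{F_y}\rho\,\omega_0^k=0 .
\end{equation}
Both are smooth in $y$ by the implicit function theorem. The form $\osf=\omega_0+\iddbar\rho$ on $M^\circ$ restricts to a Chern-Ricci flat metric on each fiber. Put $V(y)=\int_{F_y}\osf^k$, and let $\omega_{\mathrm{WP}}=\chi-\iddbar\log\pi_*\Omega$ be the Weil-Petersson form. We begin by constructing the limit metric.

\begin{theorem}\label{thm1}
There is a unique bounded $\chi$-plurisubharmonic function $\vp_\infty$ on $Y$ with
\begin{equation}\label{base}
\omega_\infty^m=e^{\vp_\infty-b}\chi^m,\qquad\omega_\infty:=\chi+\iddbar\vp_\infty .
\end{equation}
The current $\omega_\infty$ is a smooth K\"ahler metric on all of $Y^\circ$, where
$$\Ric(\omega_\infty)=-\omega_\infty+\omega_{\mathrm{WP}}+\iddbar\log V .$$
\end{theorem}

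Two comments are in order.

\medskip\noindent
1) If $\omega_0$ is K\"ahler then $V$ is constant, and $\omega_\infty$ is the canonical metric of Song-Tian \cite{ST}. In general $V$ is not cohomological. The difficulty is to control it as the fibers degenerate.

\medskip\noindent
2) For the elliptic bundles of \cite{SW} we have $\omega_{\mathrm{WP}}=0$ and $V(y)=\int_{F_y}\omega_0$. So $\Ric(\omega_\infty)=-\omega_\infty$ exactly when all fibers have the same area, as happens when $\omega_0$ is Gauduchon.

\medskip
The main result is the following.

\begin{theorem}\label{thm2}
Let $\pi:M\to Y$ be as above, let $\omega_0$ be any Hermitian metric, and let $\omega(s)$ solve \eqref{ce}. There is $\gamma>0$ such that the following hold for $s\ge2$.
\begin{enumerate}
\item[(i)] For every compact $K\subset M^\circ$ and every $j\ge 0$,
$$\|\omega(s)-\pi^*\omega_\infty\|_{C^j(K,\omega_0)}\le C_{K,j}\,s^{-\gamma}.$$
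If $D=\emptyset$ one can take $\gamma=1$. Moreover $s\,\omega(s)|_{F_y}\to\osf|_{F_y}$ smoothly for each $y\in Y^\circ$.
\item[(ii)] Suppose $Y$ is smooth. Then the spaces $(M,\omega(s))$ have bounded diameter and are Gromov-Hausdorff precompact. Each limit as $s\to\infty$ contains $(Y^\circ,\omega_\infty)$, locally isometrically, as a dense open subset. If also $D$ is finite, then $(M,\omega(s))$ converges to the metric completion of $(Y^\circ,\omega_\infty)$, which is homeomorphic to $Y$.
\item[(iii)] On every compact $K\subset M^\circ$ we have $|\Ric(\omega(s))|_{\omega(s)}\le C_K$.
\end{enumerate}
\end{theorem}

We compare this with earlier work and discuss its sharpness.

\medskip\noindent
1) In the setting of \cite{SW} we have $D=\emptyset$. The $C^0$ rate $s^{-\alpha}$ is then improved to $s^{-1}$ in every $C^j$ norm, with no Gauduchon assumption. The last assertion of (i) shows that no faster rate is possible.

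\medskip\noindent
2) Both hypotheses of (ii) are automatic if $m=1$ or $D=\emptyset$. So the whole theorem applies to every Hermitian metric on every minimal surface of Kodaira dimension one. For K\"ahler metrics on such surfaces, Gromov-Hausdorff convergence was proved by Zhang-Zhang \cite{ZZ}.

\medskip\noindent
3) For K\"ahler metrics in higher dimensions, the diameter bound is due to Fu-Guo-Song \cite{FGS}. Smooth collapsing was proved for Ricci-flat K\"ahler metrics by Hein-Tosatti \cite{HT} and for the K\"ahler-Ricci flow by Hein-Lee-Tosatti \cite{HLT}. Gromov-Hausdorff convergence of that flow is due to Lee-Tosatti-Zhang \cite{LTZ}. Earlier non-K\"ahler collapsing results use explicit models with flat fibers or leaves: see \cite{TWY} for the Chern-Ricci flow on elliptic bundles, and \cite{SS,LSS} for \eqref{ce} on Inoue surfaces and Oeljeklaus-Toma manifolds. Sun \cite{Su} treats the noncollapsing Chern-Ricci flow on surfaces of general type. Our proof uses neither the Schwarz lemma nor Riemannian comparison geometry, both of which are obstructed by torsion.

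\medskip\noindent
4) The bound (iii) can fail on all of $M$. By \eqref{ce} and (i), a global bound would give $\omega_0\le C\osf$ on every smooth fiber. Suppose $n=2$ and $F_y$ approaches a nodal fiber. Then $\int_{F_y}J^{-1}\omega_0\to\infty$, so $e^{b}\to0$ by \eqref{cell}, and $\osf/\omega_0\to0$ on $F_y$ away from the node.

\medskip\noindent
5) One expects Gromov-Hausdorff convergence to the completion for all $Y$ and $D$. We do not prove this. Smoothness of $Y$ is used for the H\"older continuity of $\vp_\infty$, and when $\dim D>0$ we cannot exclude short paths lying over $D$.

\medskip
Section \ref{sec:pre} collects notation and two estimates for Monge-Amp\`ere equations. Theorem \ref{thm1} is proved in Section \ref{sec:limit}, parts (i) and (iii) of Theorem \ref{thm2} in Section \ref{sec:coll}, and part (ii) in Section \ref{sec:gh}.

\section{Preliminaries}\label{sec:pre}

The letters $C,c,N$ denote positive constants, independent of $s$ and of $y\in Y^\circ$, whose values may vary. We abbreviate plurisubharmonic to psh.

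Cut out $D$ by homogeneous polynomials of equal degree. Let $\sigma$ be the sum of their squared Fubini-Study norms, scaled so that $\sigma\le1/2$. (If $D=\emptyset$ take $\sigma=1/2$.) Then $\iddbar\log\sigma\ge-C\chi$. We write $P$ for any function of the form $\sigma^{-N}$, and call a quantity \emph{tame} if it is bounded by some $P$.

By the \L ojasiewicz inequality and the implicit function theorem, each point of $M^\circ$ is the center of a \emph{tame chart}. This is a holomorphic chart $(y,z)$ on the unit polydisc with $\pi(y,z)=y$, on which $\sigma$ varies by at most a factor of two, and in which $\omega_0$, the base metric $\chi$, their inverses and their derivatives up to any fixed order are tame. The same bounds hold for a metric on any smooth modification of $M$ or $Y$ which is an isomorphism over $Y^\circ$.

Let $\alpha$ be a real $(1,1)$ form on $M^\circ$ which is positive on the fibers. The $\alpha$-orthogonal complement of the fibers gives a splitting $\alpha=\alpha^V+\alpha^H$. Here $\alpha^V\ge0$ has rank $k$, and $\alpha^H$ is \emph{horizontal}, that is, a combination of the $dy^i\wedge d\bar y^j$. For horizontal $\theta$,
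\begin{equation}\label{split}
(\theta+\alpha^V)^n=\tbinom nm\,\theta^m\wedge\alpha^k ,
\end{equation}
and $\theta+\alpha^V>0$ if and only if $\theta$ is positive on $TY$.

Some estimates hold uniformly on all fibers $F=F_y$, $y\in Y^\circ$. We write $|\cdot|$ for volume with respect to $\omega_0|_F$. Hironaka's flattening theorem \cite{Hi} makes the family equidimensional over a projective manifold $Y'$ mapping birationally to $Y$. The continuity of volume in analytic families of cycles \cite{Ba} then gives $|F|\le C$. Fix a finite atlas of $M$ such that each point $x$ has a Euclidean ball $B_2(x)$ inside one chart. In these balls $F$ is a minimal submanifold. Hence $|F\cap B_t(x)|\le Ct^{2k}$ for $t\le1$, and the Michael-Simon inequality \cite{MS} gives
\begin{equation}\label{sob}
\|w\|_{L^{2k/(2k-1)}(F)}\le C\int_F(|\nabla w|+|w|).
\end{equation}
Next suppose that $w\ge0$ is Lipschitz and $\iddbar w\ge-T$ on $F\cap B_1(x)$, where $x\in F$ and $T$ is a positive current with trace measure $\mu$. Integrating the Euclidean monotonicity formula
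$$\frac{d}{dt}\Big(t^{-2k}\int_{F\cap B_t}w\Big)\ge\frac12t^{-2k-1}\int_{F\cap B_t}(t^2-|z|^2)\Delta w$$
gives the mean value inequality
\begin{equation}\label{mv}
w(x)\le C\int_{F\cap B_1(x)}w+C\int_0^1t^{1-2k}\mu(B_t(x))\,dt .
\end{equation}

We will also use the elementary inequality
\begin{equation}\label{det}
\det D^2u\le C(\det u_{i\bar j})^2\qquad\text{when }D^2u\ge0,
\end{equation}
where $D^2u$ is the real Hessian.

The next result is a version of Cherrier's second order estimate \cite{Ch}, proved with a test function of Phong-Sturm \cite{PS}. Its point is that the exponent involves $A$ but not $K$.

\begin{proposition}\label{c2}
Let $(X,\vt)$ be a compact Hermitian manifold of dimension $d$, with Chern curvature $R$, and let $2\le A\le K$. Assume that each point has a chart in which $\vt$, its inverse and its first two derivatives are bounded by $K$ at that point. Assume that a smooth function $f$ satisfies $|df|\le K$ and
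\begin{equation}\label{curv}
R(\xi,\bar\xi,e,\bar e)-f_{p\bar q}\,\xi^p\bar\xi^q\ge-A|\xi|^2\qquad\text{whenever }|e|=1.
\end{equation}
If $\omega=\vt+\iddbar u>0$ satisfies $\omega^d\le K\vt^d$ and $\Ric(\omega)\le K\vt$, then
$$\omega\le K^{N}e^{\osc f+2A\osc u}\,\vt,\qquad N=N(d).$$
\end{proposition}

\begin{proof}
Normalize $\min u=0$. Let $\Lambda$ be the largest eigenvalue of $\omega$ relative to $\vt$, and put $\cT=\tr_\omega\vt\ge K^{-1/d}$. We work at a maximum point of
$$Q=\log\Lambda-f-(A+2)u+(1+u)^{-1}.$$
After a linear and a quadratic change of coordinates, at this point $\vt$ is the identity, $g$ is diagonal, $g_{1\bar1}=\Lambda$, and $\partial_p\vt_{1\bar q}=0$ for all $p,q$. Then $-\partial_p\partial_{\bar q}\log\vt_{1\bar1}=R_{p\bar q1\bar1}$. The point is still a local maximum if $\Lambda$ is replaced by $g_{1\bar1}/\vt_{1\bar1}$.

Since $\omega-\vt$ is closed, $\partial_p\partial_{\bar p}g_{1\bar1}=\partial_1\partial_{\bar1}g_{p\bar p}+O(K^N)$ and $\partial_1g_{p\bar1}=\partial_pg_{1\bar1}+O(K^N)$. With $\Delta=\tr_\omega\iddbar$, the Ricci bound gives
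$$\Delta g_{1\bar1}\ge\Lambda^{-1}\sum_pg^{p\bar p}|\partial_1g_{p\bar1}|^2-K^N\cT .$$
Hence $\Delta\log g_{1\bar1}\ge-K^N\Lambda^{-1}(\cT+\cT^{1/2}|\partial\log g_{1\bar1}|_\omega)$. Using \eqref{curv} and the vanishing of the first derivative at the maximum, we get
$$0\ge2\cT-(A+3)d+\frac{2|\partial u|_\omega^2}{(1+u)^3}-\frac{K^N}{\Lambda}\big(\cT+\cT^{1/2}|\partial u|_\omega\big).$$
So either $\Lambda\le2K^N(1+u)^{3/2}$, or $\cT\le(A+3)d$. In the second case we use $\Lambda\le K\cT^{d-1}$. In both cases $\max Q\le N\log K-\min f$ for a larger $N$, and the result follows.
\end{proof}

Finally, we need Savin's small perturbation theorem in the following form.

\begin{proposition}\label{savin}
Let $\alpha$ be a Hermitian metric on the unit ball $B_1\subset\mathbb C^d$, with $\alpha$ and $\alpha^{-1}$ bounded in $C^5$ by $K$. There are $\delta_*,C>0$, depending only on $d$ and $K$, with the following property. If $0\le a\le1$ and $u$ is a smooth solution of
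$$(\alpha+\iddbar u)^d=e^{au+f}\alpha^d,\qquad\alpha+\iddbar u>0,$$
with $\|u\|_{C^0}+\|f\|_{C^4}\le\delta\le\delta_*$, then $|D^2u|\le C\delta$ on $B_{1/2}$.
\end{proposition}

\begin{proof}
For $f=0$, \cite[Theorem 1.1]{Sa} shows that $D^2u$ is small in an interior H\"older norm. Schauder estimates then give the linear bound. For general $f$, the implicit function theorem gives a solution $u_0$ with zero boundary values and $\|u_0\|_{C^5}\le C\delta$. Apply the first argument to $\alpha+\iddbar u_0$ and $u-u_0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:limit}

Most of the work is to show that the metrics $\osf|_{F_y}$ degenerate at most polynomially in $\sigma$. Fix $F=F_y$ and write $\vt=\omega_0|_F$. Evaluating \eqref{cell} at the extrema of $\rho$ gives
\begin{equation}\label{bb}
P^{-1}\le\min_FJ\le e^b\le\max_FJ\le C .
\end{equation}

The first lemma rests on a uniform bound for Gauduchon factors. For smoothings of an irreducible variety such a bound is due to Pan \cite{Pa}. His argument uses a uniform Poincar\'e inequality, which fails near a reducible fiber.

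\begin{lemma}\label{mass}
Every continuous $\vt$-psh function $u$ on $F$ satisfies $\int_F(\vt+\iddbar u)\wedge\vt^{k-1}\le C$.
\end{lemma}

\begin{proof}
By Gauduchon's theorem \cite{Ga} there is a function $w$ with $\partial\bar\partial(e^w\vt^{k-1})=0$. Then $\int_F(\vt+\iddbar u)\wedge e^w\vt^{k-1}=\int_Fe^w\vt^k$, so it suffices to bound $\osc w$.

Let $\Phi\ge0$ be continuous. Multiply the equation for $w$ by $\int_0^w\Phi(t)e^{-t}dt$ and integrate by parts. Since $|d\vt|\le C$, this gives $\int\Phi(w)|\nabla w|^2\le C\int\Phi(w)|\nabla w|$. By Cauchy-Schwarz, $\int\Phi(w)|\nabla w|\le C\int\Phi(w)$.

Let $a$ be a value of $w$, and put $W(r)=|\{|w-a|<r\}|$. Applying \eqref{sob} to $(r-|w-a|)_+$, we get
$$W(r)\ge c\,r\,W(r/2)^{\theta},\qquad\theta=1-\tfrac1{2k},\quad0<r\le1 .$$
On the fixed manifold $F$ we have $W(r)\ge c_Fr^{2k}$, so $W(2^{-j})^{\theta^j}\to1$. Iterating gives $W(1)\ge c$, with $c$ independent of $F$. The range of $w$ is an interval because $F$ is connected, and $|F|\le C$. Therefore $\osc w\le C$.
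\end{proof}

For polarized one-parameter degenerations of K\"ahler Calabi-Yau manifolds, the next estimate is due to Li \cite{Li2}.

\begin{lemma}\label{osc}
We have $\osc_F\rho\le C|\log\sigma|$.
\end{lemma}

\begin{proof}
We first show that $\{\rho\ge\max\rho-1\}$ and $\{\rho\le\min\rho+1\}$ have volume at least $P^{-1}$. For the first set, apply the submean value inequality to $\rho+P|z|^2$ on a ball of radius $P^{-1}$ about a maximum point. For the second we argue as B\l ocki does in \cite{Bl}. In a tame chart centered at a minimum point, put $U=\rho+\kappa|z|^2$, where $\kappa=P^{-1}$ is so small that $\kappa\iddbar|z|^2\le\vt$. For each real covector $p$ with $|p|<\kappa$, the function $U-p\cdot z$ has an interior minimum on the unit ball. There $\rho\le\min\rho+1$, $D^2U\ge0$ and $\iddbar U\le\osf$. So $\det D^2U\le P$ by \eqref{det}, \eqref{cell} and \eqref{bb}. The area formula gives the claim.

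Now let $\min\rho+2\le a\le\max\rho-2$, and put $E=\{|\rho-a|<1\}$. Take a convex $\Phi$ with $0\le\Phi'\le1$, and with $\Phi''\ge1/3$ on $[a-1,a+1]$. Lemma \ref{mass} applied to $\Phi(\rho)$ gives $\int_E|\nabla\rho|^2\le C$. The connected manifold $F$ is covered by a tame number of half-size tame charts, so its $L^1$ Poincar\'e constant is tame. Applying the Poincar\'e inequality to the truncation of $\rho-a$ at $\pm1$, we find
$$P^{-1}\le\int_E|\nabla\rho|\le C|E|^{1/2}.$$
Thus $|E|\ge r^2$ for some $r=P^{-1}$.

For $R>1$ consider
$$w=(R-|\rho-a|)_+=\max(\rho,a-R)-2\max(\rho,a)+\max(\rho,a+R).$$
Then $\iddbar w\ge-T$, where $T=2(\vt+\iddbar\max(\rho,a))$. By Lemma \ref{mass}, the trace measure $\mu$ of $T$ has mass at most $C$. On $F\cap B_1(x)$ the current $T$ is dominated by the closed positive current $\iddbar(C|z|^2+2\max(\rho,a))$, which also has bounded mass. Lelong's monotonicity theorem therefore gives $\mu(B_t(x))\le Ct^{2k-2}$. By \eqref{mv}, for $x\in E$,
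$$R-1\le CR\,|\{|\rho-a|<R\}|+C|\log r|+C\int_0^rt^{1-2k}\mu(B_t(x))\,dt .$$
By Fubini's theorem the integral of the last term over $F$ is at most $Cr^2$, so its average over $E$ is bounded. Taking for $R$ a large fixed multiple of $|\log\sigma|$, we get $|\{|\rho-a|<R\}|\ge c$ for every $a$ as above. Since $|F|\le C$, it follows that $\osc\rho\le CR$.
\end{proof}

We have no tame bound for the derivatives of $\rho$ in the base directions. As in homogenization theory \cite{CI}, we therefore also use a discounted equation. For $0<\lambda\le1$, let $u_\lambda\in C^\infty(M^\circ)$ be the function, given by \cite{Ch}, which on each fiber solves
\begin{equation}\label{disc}
(\vt+\iddbar u_\lambda)^k=e^{\lambda u_\lambda}J^{-1}\vt^k,\qquad\vt+\iddbar u_\lambda>0 .
\end{equation}
The maximum principle applied to $u_\lambda-\rho$ gives
\begin{equation}\label{ulam}
|u_\lambda-b/\lambda|\le\osc_F\rho\le C|\log\sigma| .
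\end{equation}

\begin{lemma}\label{fiber}
Let $u=u_\lambda-b/\lambda$, or let $u=\rho$ and $\lambda=0$. Then $\omega=\vt+\iddbar u$ satisfies $P^{-1}\vt\le\omega\le P\vt$ on $F$, and all derivatives of $u$ along $F$ are tame, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
The ratio $\omega^k/\vt^k$ and its inverse are tame, and $\Ric(\omega)=\lambda(\vt-\omega)$. Put $f=-\log J$, so that $\iddbar f=\Ric(\vt)$. Complete $e=e_1$ to a unitary basis of $TF$. The left side of \eqref{curv} then equals
$$-\sum_{i\ge2}R(\xi,\bar\xi,e_i,\bar e_i).$$
Chern curvature decreases in the holomorphic subbundle $TF\subset TM|_F$. So \eqref{curv} holds with a constant $A$ \emph{independent of $y$}. Both $\osc f$ and $\osc u$ are at most $C|\log\sigma|$. Proposition \ref{c2} with $K=P$ now gives $\omega\le P\vt$, and the lower bound follows from the volume ratio.

Let $S=|\nabla^\vt\omega|^2_\omega$, where $\nabla^\vt$ is the Chern connection. Since $d\omega=d\vt$ and $\Ric(\omega)=\lambda(\vt-\omega)$, the Hermitian Calabi computation (see \cite[Section 3.1]{LSS}) gives
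$$\Delta S\ge-P(1+S)^{3/2},\qquad\Delta\tr_\vt\omega\ge P^{-1}S-P .$$
The constants are tame for the following reason. The coefficients of the error terms are contractions of $g$, $g^{-1}$, $\vt^{-1}$ and derivatives of $\vt$, and these terms are absorbed using only Cauchy-Schwarz.

Put $H=1+\max\tr_\vt\omega-\tr_\vt\omega$, so that $1\le H\le P$. At a maximum of $(1+S)/H$,
$$-P(1+S)^{1/2}\le\frac{\Delta S}{1+S}\le\frac{\Delta H}{H}\le-P^{-1}S+P .$$
Hence $S\le P$. On balls of radius $P^{-1}$ the metric $\omega$ is therefore $C^1$ close to a constant one after rescaling. Schauder estimates on these balls bound the higher derivatives.
\end{proof}

\begin{lemma}\label{horiz}
On $M^\circ$, the function $u_\lambda$ and its first two derivatives are bounded by $(\lambda\sigma)^{-N}$. On $Y^\circ$ we have $|db|\le P$ and $\iddbar b\le P\chi$.
\end{lemma}

\begin{proof}
Take a real line $t\mapsto y(t)$ through $y$ in a tame chart. Identify the fibers over it with $F$ by the flow of the $\omega_0$-orthogonal lift. Equations \eqref{disc} and \eqref{cell} become $\cF(t,u_\lambda)=\lambda u_\lambda$ and $\cF(t,\rho)=b$, where
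$$\cF(t,u)=\log\frac{J(\omega_0+\iddbar u)^k}{\omega_0^k}\quad\text{on }F_{y(t)} .$$
This is a concave function of $(\nabla u,\nabla^2u)$. By Lemma \ref{fiber}, its derivatives at our solutions are tame. Differentiating once and twice in $t$ gives equations for $\dot u_\lambda$ and $\ddot u_\lambda$ with operator $\Delta-\lambda$. Its inverse has norm at most $\lambda^{-1}$ on $C^0$. Together with Schauder estimates, this proves the first claim.

For $\rho$ we have $\Delta\dot\rho=\dot b-\cF_t$. Evaluating at the extrema of $\dot\rho$ gives $|\dot b|\le P$. By Gauduchon's theorem there is a probability measure $\nu=G\vt^k$, with $G>0$, which annihilates the image of $\Delta$. Integrate the twice differentiated equation against $\nu$. By concavity,
$$\ddot b\le P(1+a),\qquad a:=\max_FG\,(|\nabla\dot\rho|+|\nabla^2\dot\rho|).$$
It remains to show that $a$ is tame.

Let $x$ be a point where this maximum is attained. The function $G$ solves an elliptic equation with tame coefficients. By Harnack's inequality, it is comparable to $G(x)$ on a ball $B$ of radius $P^{-1}$ about $x$. In particular $G(x)\le P$, and the interval $I=\dot\rho(B)$ has length $|I|\le Pa/G(x)$. Take $\Phi$ with $\Phi''=\mathbf 1_I$ and $0\le\Phi'\le|I|$. From $\int\Delta\Phi(\dot\rho)\,d\nu=0$ we obtain
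$$G(x)\int_B|\nabla\dot\rho|^2\le P|I|\le Pa/G(x).$$
Interior estimates for the equation of $\dot\rho$ give
$$a^2\le P\,G(x)^2\Big(1+\int_B|\nabla\dot\rho|^2\Big)\le P(1+a).$$
Hence $a\le P$.
\end{proof}

Let $\hat M\to M$ be a smooth modification, an isomorphism over $M^\circ$, which makes the ideal of $m\times m$ minors of $d\pi$ locally principal. Fix a Hermitian metric $\hat\omega$ on $\hat M$. Locally on $\hat M$, the function $J$ is comparable to $|f|^2$, where $f$ is holomorphic and has no zeros over $Y^\circ$. The uniform facts about fibers in Section \ref{sec:pre} hold in $\hat M$ as well.

\begin{lemma}\label{h}
There are $\eta>0$, $p>1$ and a smooth positive function $h\in L^p(Y^\circ,\chi^m)$ with $hJ\ge\sigma^{-\eta}$, such that $h$, $h^{-1}$ and the first two derivatives of $h$ are tame. In particular $e^{-b}\le\sigma^\eta h$.
\end{lemma}

\begin{proof}
Put $h_0(y)=\int_{F_y}J^{-1}\hat\omega^k$. Differentiating under the integral shows that $h_0$ has the stated tame bounds. Applying \eqref{mv} in $\hat M$ to the psh function $|f|^{-2}$ gives $J^{-1}\le Ch_0$. Since $|\chi^m|_{\omega_0}\le CJ$, for small $\eta$ we have
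$$\int_Y\sigma^{-2\eta}h_0\,\chi^m=\int_{\hat M}\sigma^{-2\eta}J^{-1}\chi^m\wedge\hat\omega^k\le C\int_{\hat M}\sigma^{-2\eta}\hat\omega^n<\infty .$$
Take $h=C\sigma^{-\eta}h_0$, and choose $p$ so close to $1$ that $h^{p-1}\le\sigma^{-\eta}$. The last assertion follows from \eqref{bb}.
\end{proof}

The remaining step uses Tsuji's barrier argument \cite{Ts}.

\begin{lemma}\label{tsuji}
Suppose $f\in C^\infty(Y^\circ)$ satisfies $e^{|f|}+|df|\le P$, $\iddbar f\ge-P\chi$, and $e^f\in L^p(\chi^m)$ for some $p>1$. Then $(\chi+\iddbar u)^m=e^{u+f}\chi^m$ has a unique bounded $\chi$-psh solution, and $\chi+\iddbar u$ is a smooth K\"ahler metric on $Y^\circ$.
\end{lemma}

\begin{proof}
Take a projective resolution of $Y$ which is an isomorphism over the regular locus. It carries a K\"ahler metric $\vt$ and a function $\psi_0\le c\log\sigma$, smooth on $Y^\circ$, with $\chi+\iddbar\psi_0\ge\vt$. Write $e^f\chi^m=e^{f_0}\vt^m$. Put $f_t=\zeta(\sigma/t)f_0$, where $\zeta$ is a cutoff equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Uniformly for $t\in(0,1)$, we have $e^{|f_t|}\le P$, $\iddbar f_t\ge-P\vt$ and $\|e^{f_t}\|_{L^p(\vt^m)}\le C$.

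By the Aubin-Yau theorem there are K\"ahler metrics $\omega_t=\chi+t\vt+\iddbar u_t$ with $\omega_t^m=e^{u_t+f_t}\vt^m$. Integrating the equation and using Jensen's inequality gives $|\sup u_t|\le C$. The uniform estimate of \cite{EGZ,DP} for $L^p$ densities then gives $|u_t|\le C$. At a maximum of $\log\tr_\vt\omega_t-A(u_t-\psi_0)$, the Aubin-Yau inequality reads
$$0\ge-\frac{P}{\tr_\vt\omega_t}+(A-C)\tr_{\omega_t}\vt-Am .$$
For large $A$, either $\tr_\vt\omega_t\le P$ or $\tr_{\omega_t}\vt\le C$. By the equation, the second alternative implies the first. Choosing $A$ so large that $Pe^{A\psi_0}\le1$, we get $\tr_\vt\omega_t\le Ce^{-A\psi_0}$ everywhere. By the Evans-Krylov and Schauder estimates, a subsequence converges smoothly on $Y^\circ$ to a bounded solution as $t\to0$. Uniqueness follows from the comparison principle \cite{EGZ}.
\end{proof}

By \eqref{bb} and Lemmas \ref{horiz} and \ref{h}, this applies to $f=-b$ and produces $\vp_\infty$. From \eqref{cell} and \eqref{base},
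\begin{equation}\label{vol}
\tbinom nm\,\omega_\infty^m\wedge\osf^k=e^{\vp_\infty}\Omega .
\end{equation}
Integrating over the fibers and applying $-\iddbar\log$ gives the formula for $\Ric(\omega_\infty)$. Theorem \ref{thm1} is proved.

\section{Collapsing away from the singular fibers}\label{sec:coll}

Put $\ve=1/s$, $\omega_\ve=(1+\ve)\omega(s)$ and $\vp_\ve=\log(\omega_\ve^n/\ve^k\Omega)$. Then \eqref{ce} becomes
\begin{equation}\label{ma}
\omega_\ve=\ve\omega_0-\Ric(\omega_\ve)=\chi+\ve\omega_0+\iddbar\vp_\ve,\qquad\omega_\ve^n=\ve^ke^{\vp_\ve}\Omega .
\end{equation}
The solution depends smoothly on $\ve>0$, so we may always assume that $\ve$ is small. On $M^\circ$ define
$$\ost=\omega_\infty+\ve\osf^V,\qquad v=\vp_\ve-\vp_\infty-\ve\rho .$$
By \eqref{split} and \eqref{vol},
\begin{equation}\label{mav}
\omega_\ve=\ost+\ve\osf^H+\iddbar v,\qquad\omega_\ve^n=e^{v+\ve\rho}\,\ost^n .
\end{equation}

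To show that $v$ is small we need a barrier on the base which dominates $\omega_0^H$.

\begin{lemma}\label{barrier}
There are a Zariski open set $\emptyset\ne Y^*\subset Y^\circ$ and a smooth function $\psi\le0$ on $Y^*$, tending to $-\infty$ at $Y\setminus Y^*$, such that $\chi+\iddbar\psi\ge c\,\omega_0^H$ over $Y^*$.
\end{lemma}

\begin{proof}
Let $\xi=\partial/\partial y^1$ in some coordinates at $y\in Y^\circ$. Then $\omega_0^H(\xi,\bar\xi)$ is the squared length of the shortest lift of $\xi$, which equals
$$|dy^2\wedge\dots\wedge dy^m|^2_{\omega_0}\big/|dy^1\wedge\dots\wedge dy^m|^2_{\omega_0}.$$
Along $F_y$ the denominator is comparable to a constant multiple of $J$. So in the charts of $\hat M$ the quotient is uniformly comparable to a sum of squared moduli of holomorphic functions on $F_y$. By \eqref{mv} and $\omega_0\le C\hat\omega$, it is at most $C\int_{F_y}\hat\omega^H(\xi,\bar\xi)\,\hat\omega^k$. That is,
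$$\omega_0^H\le C\,\pi_*(\hat\omega^{k+1}).$$

Flatten $\hat M\to Y$ over a projective manifold $Y'$, so that the fibers extend to a family of $k$-dimensional analytic subsets of $\hat M$ parametrized by $Y'$. By Kodaira's lemma there are a Zariski open $Y^*\subset Y^\circ$, over which $Y'=Y$, and a smooth function $\psi_0$ on $Y^*$, tending to $-\infty$ at the boundary, with $\chi+\iddbar\psi_0\ge\vt$ for a K\"ahler metric $\vt$ on $Y'$.

Let $x$ lie in the fiber over $y'\in Y'$, and take coordinates $z$ on $\hat M$ centered at $x$. For a generic linear projection $p:\mathbb C^n\to\mathbb C^k$, there is a product of balls $B^k\times B^m$ about $x$, adapted to $p$, such that $\overline{B^k}\times\partial B^m$ misses all fibers over a neighborhood $U$ of $y'$. Let $\Theta$ be the pull-back to this product of a nonnegative compactly supported $(k,k)$ form on $B^k$ which is positive at $0$. Then $\Theta$ is closed and has compact support on these fibers. So $u=\pi_*(|z|^2\Theta)$ is smooth and bounded on $U\cap Y^*$, and
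$$\iddbar u=\pi_*(\iddbar|z|^2\wedge\Theta)\ge0 .$$
Near $x$, the sum of the forms $\Theta$ over finitely many generic $p$ is positive on every complex $k$-plane. By compactness we obtain finitely many such functions $u_i$, and cutoffs $\zeta_i\in C_c^\infty(U_i)$, with $\sum\zeta_i^2\iddbar u_i\ge c\,\pi_*(\hat\omega^{k+1})$. Completing the square gives
$$\iddbar(\zeta_i^2e^{u_i})\ge c\,\zeta_i^2\iddbar u_i-C\vt .$$
So we may take $\psi=\psi_0+c'\sum\zeta_i^2e^{u_i}-C$ with $c'>0$ small.
\end{proof}

Note that $\psi$ extends to a $\chi$-psh function on $M$, so $\psi\in L^1(M)$.

\begin{lemma}\label{c0}
There is $\gamma\in(0,1]$ such that $|\vp_\ve-\vp_\infty|\le C_K\ve^\gamma$ on each compact $K\subset M^\circ$. If $Y$ is smooth this holds on all of $M$. If $D=\emptyset$ it holds with $\gamma=1$.
\end{lemma}

\begin{proof}
If $D=\emptyset$ then $(\ost+\ve\osf^H)^n=(1+O(\ve))\ost^n$ on $M$. The maximum principle applied to \eqref{mav} then gives $|v|\le C\ve$.

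In general, let $\omega_h=\chi+\iddbar\vp_h$ be given by Lemma \ref{tsuji} with $f=\log h$. For a small $\gamma_0>0$ put
$$\delta=\ve^{\gamma_0},\qquad\tau=\delta^{(m+1)/\eta},\qquad\lambda=\delta^2,\qquad a=1-3\delta .$$
With the cutoff $\zeta$ used above, let $u=\zeta(\sigma/\tau)u_\lambda$ and $\alpha=\omega_0+\iddbar u$. On each fiber, $\alpha$ is a convex combination of $\omega_0$ and $\omega_0+\iddbar u_\lambda$. If $\gamma_0$ is small, then \eqref{ulam} and Lemmas \ref{fiber} and \ref{horiz} give
\begin{equation}\label{par}
\ve|u|\le\delta,\quad|\lambda u_\lambda-b|\le\delta,\quad\pm\ve\alpha^H\le\delta\chi\qquad\text{on }\{\sigma\ge\tau/2\}.
\end{equation}
Elsewhere $u=0$ and $\alpha=\omega_0$. Using Lemma \ref{barrier} there, we have everywhere over $Y^*$
\begin{equation}\label{par2}
\delta\chi+\ve\alpha\ge0,\qquad\ve\alpha^H\le\delta(2\chi+\iddbar\psi).
\end{equation}

For the lower bound, put $\theta=a\omega_\infty+\delta\omega_h$. We claim that
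$$\tbinom nm\theta^m\wedge\alpha^k\ge e^{\vp_\infty-C\delta}\Omega .$$
On $\{\sigma\ge\tau/2\}$ this holds with $\omega_0+\iddbar u_\lambda$ in place of $\alpha$, by \eqref{disc} and \eqref{par}. On $\{\sigma\le\tau\}$ it holds with $\omega_0$ in place of $\alpha$, because $\delta^mhJ\ge\delta^m\tau^{-\eta}=\delta^{-1}$ there. The claim follows from the concavity of $\det^{1/k}$.

For $0<t\le\delta$, the function $\vp_\ve-a\vp_\infty-\delta\vp_h-\ve u-t\psi$ attains its minimum over $Y^*$. At that point $\omega_\ve\ge\theta+(\delta\chi+\ve\alpha)$, so $\omega_\ve^n\ge\ve^k\binom nm\theta^m\wedge\alpha^k$ and $\vp_\ve\ge\vp_\infty-C\delta$. The minimum is therefore at least $-C\delta$. Letting $t\to0$ gives $\vp_\ve\ge\vp_\infty-C\delta$ on $M^\circ$.

For the upper bound, consider a maximum point of
$$Q=a(\vp_\ve-\ve u)+\delta\vp_h+\delta\psi-\vp_\infty .$$
There $a\omega_\ve+\delta\omega_h+\delta(2\chi+\iddbar\psi)\le\omega_\infty+a\ve\alpha$. By \eqref{par2},
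$$a\omega_\ve\le(\omega_\infty-\delta\omega_h)+a\ve\alpha^V .$$
In particular $\delta\omega_h<\omega_\infty$, so $\delta^mh\le Ce^{-b}\le C\sigma^\eta h$. This forces $\sigma>\tau$, so $u=u_\lambda$ near the point. Taking $n$th powers now gives $a^me^{\vp_\ve}\le e^{\vp_\infty+\delta}$ there. Hence $Q\le C\delta$, and
$$\vp_\ve\le\vp_\infty+C\delta(1+|\psi|).$$
Suppose $\vp_\infty$ is $\beta$-H\"older near a point $x$. The submean value inequality for the $C\omega_0$-psh function $\vp_\ve$ on $B_r(x)$ gives
$$\vp_\ve(x)-\vp_\infty(x)\le Cr^\beta+C\delta r^{-2n}.$$
Take $r=\delta^{1/(2n+1)}$. This applies on compact subsets of $M^\circ$, with $\beta=1$. If $Y$ is smooth it applies on all of $M$, because solutions with $L^p$ density on a compact K\"ahler manifold are H\"older continuous \cite{Ko}.
\end{proof}

We now pass from potentials to metrics. The rest of this section is local on the base, and constants are uniform when the center ranges over a compact subset of $Y^\circ$. Let $B_1\Subset Y^\circ$ be a small coordinate ball, rescaled to have radius one, and put $U_r=\pi^{-1}(B_r)$. We may assume that $|v|\le1$ on $U_1$. We may also assume that there are finitely many holomorphic charts $B_1\times\{|z|<2\}$ whose subsets $\{|z|\le1/10\}$ cover $U_1$.

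The natural scale of $\omega_\ve$ in the base is $\sqrt\ve$. To use Proposition \ref{savin} at that scale, we must approximate $v$ with an error $o(\ve)$. We reach this accuracy by an iteration over scales, in the spirit of Avellaneda-Lin \cite{AL} and Savin \cite{Sa}. Call a smooth function $\phi$ on $B_r$ a \emph{base solution} if
$$\omega_\phi:=\omega_\infty+\iddbar\phi>0,\qquad\omega_\phi^m=e^\phi\omega_\infty^m .$$

\begin{lemma}\label{step}
There are $\mu_0>0$ and $C\ge 1$ with the following property. Let $r\le1$, $\ve\le\mu_0r^2$ and $\ve\le\delta\le\mu_0$. Let $\phi$ be a base solution on $B_r$ with $|D^2\phi|\le\mu_0$, and with $|v-\phi|\le\delta r^2$ on $U_r$. Then there is a base solution $\phi'$ on $B_{r/16}$ with $|D^2(\phi'-\phi)|\le C\delta$ and
$$|v-\phi'|\le\delta'\,(r/16)^2\ \text{ on }U_{r/16},\qquad\delta'=\frac\delta2+C\frac{\ve}{r^2}\,\delta^{1/2k}+C\ve .$$
\end{lemma}

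\begin{proof}
By the Evans-Krylov and Schauder estimates, $|D^j\omega_\phi|\le C_jr^{-j}$ on $B_{r/2}$. Put
$$u=v-\phi,\qquad\bar u(y)=\max_{F_y}u,\qquad w=\bar u-u,\qquad\omega'=\omega_\phi+\ve\osf^V .$$
Then $\omega_\ve=\omega'+\ve\osf^H+\iddbar u$ and $\omega_\ve^n=e^{u+\ve\rho}\omega'^n=(1+O(\delta))\omega'^n$.

\smallskip
\emph{Step 1: $w$ is small on average.} Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\omega_\ve$ relative to $\omega'$, and let $\Delta'=\tr_{\omega'}\iddbar$. Then
$$\tfrac12(1-\lambda_1)_+^2\le\sum_i(\lambda_i-1-\log\lambda_i)\le\Delta'u+C\delta .$$
Let $\Delta_F$ be the complex Laplacian of $\osf|_{F_y}$, and let $\nu_y$ be the smooth probability measure which annihilates its image. The coefficients of $\Delta'-\ve^{-1}\Delta_F$ have $j$th derivatives of size $O(r^{-j})$. Multiply by a cutoff function on $B_{r/2}$ and integrate against $d\nu_y\,dy$. The term $\ve^{-1}\Delta_Fu$ drops out, and two integrations by parts give
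$$\int_{U_{r/4}}(1-\lambda_1)_+^2\le C\delta r^{2m}.$$
Restricting $\omega_\ve\ge\lambda_1\omega'$ to a fiber gives $(\Delta_Fu)_-\le k\ve(1-\lambda_1)_+$. The Green function of $\Delta_F$, normalized to be nonnegative, is bounded in $L^{2k/(2k-1)}$. So $\int_{F_y}w\,d\nu_y\le C\|(\Delta_Fu)_-\|_{L^{2k}(F_y)}$. Since $(1-\lambda_1)_+\le1$, H\"older's inequality yields
\begin{equation}\label{L1}
\int_{U_{r/4}}w\le C\ve\,\delta^{1/2k}r^{2m}.
\end{equation}

\smallskip
\emph{Step 2: $w$ is small everywhere.} Fix $x_0\in\overline{U_{r/8}}$ and $0<\beta\le1/32$. Put $\kappa=10^4\delta$ and $t=C_1\delta\le1$, where $C_1$ is chosen below. The function $W=u-(1-t)\bar u$ is semiconcave, and $|W|\le3\delta r^2$, $|W+w|\le t\delta r^2$.

For each $y'$ with $|y'-\pi(x_0)|\le\beta r$, minimize $W+\kappa|y-y'|^2$ over $\overline{U_{r/4}}$. For one of our charts, and for a set of $y'$ of measure at least $c(\beta r)^{2m}$, some minimum point lies in $\{|z|\le1/10\}$. For such $y'$ and any $|z'|\le1/10$, put
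$$q=|y-y'|^2+\ve|z-z'|^2 .$$
Then $W+\kappa q$ attains its minimum over $\overline{B_{r/4}}\times\{|z|\le1\}$ only at interior points. Let $\Gamma$ be the set of all these points, as $(y',z')$ varies. On $\Gamma$ we have $W\le W(x_0)+\kappa(\beta^2r^2+\ve)$, so
\begin{equation}\label{onG}
w\ge w(x_0)-C(\beta^2+\mu_0)\,\delta r^2\qquad\text{on }\Gamma .
\end{equation}
As in \cite[Lemma 2.1]{Sa}, semiconcavity makes $(y',z')$ a locally Lipschitz function of the point of $\Gamma$. Its Jacobian is $\det D^2(W+\kappa q)/\det D^2(\kappa q)$ almost everywhere. We claim that this is bounded.

By Alexandrov's theorem, it is enough to consider a point of $\Gamma$ lying over a point $y$ where $\bar u$ is twice differentiable. Put $\theta=\omega_\phi+\iddbar\bar u+C\ve\omega_\infty$ at $y$. At a maximum point of $u|_{F_y}$ we have $\iddbar u\le\iddbar\bar u$, and so $\omega_\ve\le\theta+\ve\osf^V$. Hence $\theta>0$ and $\theta^m\ge(1-C\delta)\omega_\phi^m$.

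Now return to the point of $\Gamma$, where $H=\iddbar(W+\kappa q)\ge0$. The forms $\iddbar q$ and $\omega'$ are uniformly equivalent. So for large $C_1$,
\begin{align*}
\omega_\ve&=H+(1-t)(\omega'+\iddbar\bar u)+t\omega'+\ve\osf^H-\kappa\iddbar q\\
&\ge H+(1-t)(\theta+\ve\osf^V).
\end{align*}
Minkowski's determinant inequality gives $(H^n/\omega'^n)^{1/n}\le C\delta$. The claim follows from \eqref{det}.

By the area formula, $\Gamma$ has measure at least $c(\beta r)^{2m}$. Combine this with \eqref{L1} and \eqref{onG}, and fix $\beta$ and $\mu_0$ small. We obtain
\begin{equation}\label{supw}
\sup_{U_{r/8}}w\le\frac{\delta r^2}{512}+C\ve\,\delta^{1/2k}.
\end{equation}

\smallskip
\emph{Step 3: comparison.} By \cite{CKNS}, there is a base solution $\phi'$ on $\overline{B_{r/8}}$ with any prescribed smooth boundary values. Choose these within $\ve r^2$ of $\max_{F_y}v$. Let $A$ be a large constant. At an interior maximum of $v-\phi'-A\ve(r^2-|y|^2)$, equation \eqref{mav} and Minkowski's inequality give
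$$e^{(v+\ve\rho)/m}\le e^{\phi'/m}-cA\ve ,$$
and hence $v\le\phi'$. In the same way, $v\ge\phi'$ at an interior minimum of $v-\phi'+A\ve(r^2-|y|^2)$. Therefore
$$|v-\phi'|\le\sup_{U_{r/8}}w+C\ve r^2\qquad\text{on }U_{r/8}.$$
With \eqref{supw}, this is the required bound on $v-\phi'$. Since $w\le2\delta r^2$, it also gives $|\phi'-\phi|\le C\delta r^2$. Proposition \ref{savin}, rescaled to $B_{r/8}$ and applied with $\alpha=\omega_\phi$, bounds $D^2(\phi'-\phi)$.
\end{proof}

\begin{lemma}\label{unif}
As $\ve\to0$, $|\omega_\ve-\ost|_{\ost}\to0$ locally uniformly on $M^\circ$.
\end{lemma}

\begin{proof}
Fix $\mu>0$ much smaller than $\mu_0$. By Lemma \ref{c0}, $\delta_0:=\sup_{U_1}|v|+\ve\le\mu^2$ for small $\ve$. Put $r_j=16^{-j}$, and let $l$ be the last index with $\ve r_l^{-2}\le\mu$. Starting from $\phi_0=0$, Lemma \ref{step} produces $\phi_j$ and $\delta_j$ with
$$\delta_j\le2^{-j}\delta_0+C\ve r_j^{-2}\le C\mu,\qquad|D^2\phi_j|\le C\sum_{i<j}\delta_i\le C\mu .$$
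So its hypotheses persist up to $j=l$. Inserting $\delta_j\le C\mu$ into the recursion gives $\delta_l\le C\mu^{1+1/2k}$. Since $\ve\le r_l^2\le256\,\ve/\mu$, the affine part $\ell$ of $\phi_l$ at $0$ satisfies
$$|v-\ell|\le C\mu^{1/2k}\ve\qquad\text{on }U_{\sqrt\ve}.$$
In the coordinates $(y/\sqrt\ve,z)$, the metrics $\alpha=\ve^{-1}\omega_\infty+\osf$ are uniformly positive and bounded in every $C^j$. By \eqref{mav}, the function $u=(v-\ell)/\ve$ solves $(\alpha+\iddbar u)^n=e^{\ve u+f}\alpha^n$, where $f=\ell+O(\ve)$ tends to zero in every $C^j$. Proposition \ref{savin} gives $\limsup_{\ve\to0}|\omega_\ve-\ost|_{\ost}\le C\mu^{1/2k}$ on the central fiber, uniformly in the center. Now let $\mu\to0$.
\end{proof}

The higher order estimates come from an energy argument. Let $\Xi$ be the form $\omega_\ve-\ost$, with its mixed block multiplied by $\ve^{-1/2}$ and its vertical block by $\ve^{-1}$. We regard $\Xi$ as an endomorphism by means of the fixed metric $\omega_\infty+\osf^V$. Thus $|\Xi|=|\omega_\ve-\ost|_{\ost}$, and \eqref{mav} says that $\log\det(I+\Xi)=v+\ve\rho$.

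\begin{lemma}\label{high}
For each $j$ there is $r>0$ such that, for small $\ve$,
$$\|\Xi\|_{C^j(U_r)}\le C_j\,\delta_0,\qquad\delta_0=\sup_{U_1}|v|+\ve .$$
\end{lemma}

\begin{proof}
Identify $U_1$ smoothly with $B_1\times F$, where $F$ is the central fiber. Put
$$\cD u=\big(\nabla_y^2u,\ \ve^{-1/2}\nabla_y\nabla_Fu,\ \ve^{-1}\nabla_F^2u,\ \ve^{-1}\nabla_Fu\big).$$
The $y^i$ are holomorphic, so $\iddbar$ contains no first order derivatives in $y$. Hence $\Xi=\mathcal A\cdot\cD v+\ve\osf^H$, where $\mathcal A$ is bounded in every $C^j$. Let $\cL=\Delta_y+\ve^{-1}\Delta_F$, where $\Delta_y$ and $\Delta_F$ are the complex Laplacians of $\omega_\infty$ and $\osf|_{F_y}$, frozen at $y=0$. The equation becomes
\begin{equation}\label{Lv}
\cL v=v+\ve f+\mathcal R\cdot\cD v+\big(\tr\Xi-\log\det(I+\Xi)\big).
\end{equation}
Here $f$ and $\mathcal R$ are bounded in every $C^j$, and $|\mathcal R|\le C(|y|+\sqrt\ve)$.

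Let $u\in C_c^\infty(\mathbb C^m\times F)$, and use the measure $d\nu_0\,dy$. Since $\nu_0$ annihilates the image of $\Delta_F$, integration by parts gives $\int\Delta_yu\,\Delta_Fu\ge c\|\nabla_y\nabla_Fu\|_{L^2}^2$. Expanding $\|\cL u\|^2_{L^2}$, and using elliptic estimates on each factor, we get $\|\cD u\|_{L^2}\le C\|\cL u\|_{L^2}$. Both $\nabla_y$ and $\Delta_F$ commute with $\cL$. So for even $j$,
\begin{equation}\label{lin}
\|\cD u\|_{H^j}\le C_j\|\cL u\|_{H^j},
\end{equation}
with $C_j$ independent of $\ve$.

Put $N_j(t)=\|\cD v\|_{H^j(U_t)}$ and $N_{-1}=0$. For $r/2\le t<t'\le r$, apply \eqref{lin} to $\zeta v$, where $\zeta(y)$ equals $1$ on $B_t$ and is supported in $B_{t'}$. The last term of \eqref{Lv} vanishes to second order in $\Xi$. By the Gagliardo-Nirenberg inequalities, its $H^j$ norm is at most $C_{j,r}\|\Xi\|_{C^0}\|\Xi\|_{H^j}$. Choose first $r$ and then, using Lemma \ref{unif}, $\ve$ small. We obtain
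$$N_j(t)\le\tfrac14N_j(t')+\frac{C}{(t'-t)^{j+2}}\big(N_{j-1}(t')+\|v\|_{H^{j+1}(U_{t'})}+\ve\big).$$
As $\cD v$ controls all second derivatives of $v$, interpolation gives
$$N_j(t)\le\tfrac12N_j(t')+C(t'-t)^{-A_j}\big(\delta_0+N_0(r)\big)$$
for some $A_j$, where the term $N_0(r)$ is absent if $j=0$. Iterating along radii whose gaps form a slowly decreasing geometric sequence removes the term $\frac12N_j(t')$. This gives $N_j(r/2)\le C\delta_0$, first for $j=0$ and then, with smaller $r$, for each even $j$. Sobolev embedding completes the proof.
\end{proof}

Lemmas \ref{c0} and \ref{high} give $\|\Xi\|_{C^j(K)}\le C\ve^\gamma$, and hence the estimate in Theorem \ref{thm2}(i). The vertical block of $\Xi$ is $(\ve^{-1}\omega_\ve-\osf)|_{F_y}$, which gives the convergence on the fibers. On $K$ we have $\ve\omega_0\le C\ost\le C\omega_\ve$, so (iii) follows from $\Ric(\omega_\ve)=\ve\omega_0-\omega_\ve$.

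\section{Gromov-Hausdorff limits}\label{sec:gh}

Assume now that $Y$ is smooth, so that $\vp_\infty$ is H\"older continuous. We control distances by a modulus of continuity for the potential. This idea is due to Li \cite{Li1} and was developed in \cite{GPTW,GGZ}. The modulus available to us is weaker than the Dini condition used there.

\begin{lemma}\label{mod}
There is $a>0$ such that $\osc_B\vp_\ve\le CT^{-a}$ for every $\omega_0$-ball $B$ of radius $e^{-T}$, $T\ge1$.
\end{lemma}

\begin{proof}
By Lemma \ref{c0}, $|\vp_\ve|\le C$. Apply Proposition \ref{c2} on $M$ with $\vt=\chi+\ve\omega_0$, $f=0$, and $A=K$ a power of $\ve^{-1}$. This gives $\omega_\ve\le\exp(\ve^{-N})\omega_0$. Linear elliptic estimates then give $|d\vp_\ve|\le C\exp(\ve^{-N})$. If $T\ge2\ve^{-N}$, it follows that $\osc_B\vp_\ve\le Ce^{-T/2}$. Otherwise Lemma \ref{c0} gives $\osc_B\vp_\ve\le Ce^{-cT}+C\ve^\gamma\le CT^{-\gamma/N}$.
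\end{proof}

\begin{lemma}\label{disk}
Let $u$ be continuous and subharmonic on the unit disc, and smooth off a finite set. Suppose that its oscillation on each subdisc of radius $e^{-T}$, $T\ge1$, is at most $AT^{-a}$. Let $|z_0|,|z_1|\le1/2$, with $|z_0-z_1|=e^{-T_0}$ and $T_0\ge2$. Then $z_0$ and $z_1$ are joined by a path of $\iddbar u$-length at most $C_aA^{1/2}T_0^{-a/2}$, whose interior avoids the finite set.
\end{lemma}

\begin{proof}
Let $T\ge2$. Jensen's formula between the radii $e^{-T}$ and $e^{-T/2}$ gives $\int_{|z-z_0|<e^{-T}}\Delta u\le C_aAT^{-1-a}$. By Cauchy-Schwarz,
$$\int_{e^{-2T}<|z-z_0|<e^{-T}}\frac{\sqrt{\Delta u}}{|z-z_0|}\le(C_aAT^{-1-a})^{1/2}(2\pi T)^{1/2}.$$
Sum over $T=2^iT_0$, $i\ge0$. The radii of the disc $\{|z-z_0|<e^{-T_0}\}$ then have average length at most $C_aA^{1/2}T_0^{-a/2}$. The same holds at $z_1$. Join $z_0$ to $z_1$ by the legs of an isosceles triangle, and average over base angles in $(0,\pi/4)$.
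\end{proof}

Let $d_\ve$ be the distance function of $\omega_\ve$. On coordinate discs in $M$ we have $\omega_\ve\le\iddbar(\vp_\ve+C|z|^2)$. So the two lemmas give, for nearby points,
$$d_\ve(x,x')\le C\,|\log d_{\omega_0}(x,x')|^{-a/2}.$$
Hence the diameters are bounded. By the Arzel\`a-Ascoli theorem, every sequence $\ve\to0$ has a subsequence along which $d_\ve$ converges uniformly to a continuous pseudodistance $d$. Along it, $(M,d_\ve)$ converges in the Gromov-Hausdorff sense to the metric quotient of $(M,d)$.

Consider a holomorphic disc in a fiber, which may be singular. On it $\omega_\ve\le\iddbar(\vp_\ve+C\ve|z|^2)$ and $\osc\vp_\ve\le C\ve^\gamma$. So Lemma \ref{disk} applies with exponent $a/2$ and $A=C\ve^{\gamma/2}$. Any two points of a fiber are joined by a finite chain of such discs. Therefore $d$ descends to a continuous pseudodistance on $Y$.

Let $d_\infty$ be the length distance of $(Y^\circ,\omega_\infty)$. Lifting paths and using (i) gives $d\le d_\infty$ on $Y^\circ$. By Lemma \ref{unif},
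\begin{equation}\label{low}
\omega_\ve\ge(1-o(1))\,\omega_\infty\qquad\text{on compact subsets of }M^\circ .
\end{equation}
Thus $d=d_\infty$ on any sufficiently small ball in $Y^\circ$, and the center of the ball has positive $d$-distance from its complement. So $Y^\circ$ embeds in the limit, locally isometrically, as an open set. It is dense because $d$ is continuous.

Finally, suppose that $D$ is finite. Lemma \ref{disk}, applied to local potentials of $\omega_\infty$, shows that $d_\infty$ extends continuously to $Y\times Y$. The extension separates points, since each point of $Y$ is surrounded by small compact shells in $Y^\circ$. So $(Y,d_\infty)$ is the completion, and it has the usual topology.

Given $\beta>0$, surround the points of $D$ by disjoint balls of $d_\infty$-diameter at most $\beta$. Take any path in $M$ and project it to $Y$. Each time the projection enters a new ball, skip to its last exit from that ball. There are at most $\#D$ skips, and \eqref{low} applies to the remaining pieces. Hence $d_\infty\le d+\beta\,\#D$. Letting $\beta\to0$ gives $d=d_\infty$ for every subsequence. This proves (ii), and completes the proof of Theorem \ref{thm2}.

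\end{document}
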